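\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[paper=a4paper, margin=3.5cm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Definition}[Theorem]{Definition}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\def\CC{\mathbb{C}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\PP{\mathbb{P}}

\begin{document}
\title{A double cover of the Gaussian graphical model of the cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Gaussian graphical model, projective degree, base scheme, reflection principle}

\begin{abstract}
We give a short proof of the formula for the degree of the Gaussian graphical model of the cycle, conjectured by Sturmfels and Uhler and first proved by Dinu, Micha{\l}ek and Vodi\v{c}ka. It rests on a two-to-one parametrization of the model by trilinear forms.
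\end{abstract}

\maketitle

\section{Introduction}

Many statistical models are described by polynomial equations, and the degree of the resulting variety is a basic measure of their complexity. Gaussian models are a rich source of such varieties.

A centered \emph{Gaussian distribution} on $\RR^n$ can be specified by its \emph{covariance matrix} $\Sigma$ or by its \emph{concentration matrix} $K=\Sigma^{-1}$. In the \emph{Gaussian graphical model} of a graph one requires $K_{ij}=0$ whenever $i$ and $j$ are distinct non-adjacent vertices. Our graph is the cycle $C_n$ with consecutive vertices $1,\dots,n$, where $n\ge 3$. The complex symmetric matrices with this pattern of zeros, taken up to scaling, form a projective space $L(C_n)$ of dimension $2n-1$. The variety of the model, denoted by $L(C_n)^{-1}$, is the Zariski closure of the set of inverses of the invertible matrices in $L(C_n)$. It is irreducible of dimension $2n-1$.

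Two numbers attached to this model have been the subject of conjectures. The maximum likelihood degree was predicted by Drton, Sturmfels and Sullivant \cite{DSS} and determined by Dinu and Vodi\v{c}ka \cite{DV}. The degree of the variety was predicted by Sturmfels and Uhler \cite[Conjecture 4.6]{SU} and determined by Dinu, Micha{\l}ek and Vodi\v{c}ka. We give a new proof of the latter result.

\begin{Theorem}[{\cite[Theorem 1.4]{DMV}}]\label{main}
For every $n\ge 3$,
\[
\deg L(C_n)^{-1}=\frac{n+2}{4}\binom{2n}{n}-3\cdot 2^{2n-3}.
\]
\end{Theorem}

The proof in \cite{DMV} is, to our knowledge, the only one so far. It analyzes how the strict transform of $L(C_n)$ meets the boundary strata of the space of complete quadrics. This leads to a recurrence in two parameters, which is solved by means of Schubert calculus, Lascoux coefficients and bijections of marked lattice paths. Conner, Han and Micha{\l}ek \cite{CHM} later obtained the same number as the degree of a monomial ideal, by counting non-intersecting paths. They use Theorem~\ref{main} to identify that ideal with an initial ideal of the model.

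Our proof starts from the fact that a general point of $L(C_n)^{-1}$ can be written as
\[
\Sigma_{ij}=a\,x_iy_j+b\,x_jy_i\qquad (1\le i\le j\le n).
\]
These forms define a map of degree two on $\PP^1\times\PP^{n-1}\times\PP^{n-1}$. Its base scheme has three pieces, lying over $a=0$, $b=0$ and $a+b=0$. Each piece lowers the B\'ezout number by a partial sum of a row of Pascal's triangle, which accounts for the factor $3$ in the formula. No induction is needed, and we use nothing from \cite{DMV} or \cite{CHM}.

The ingredients are classical. The parametrization is the periodic version of the description of inverses of tridiagonal matrices by Gantmacher and Krein \cite{GK}, and $x,y$ are the Floquet solutions of a periodic Jacobi operator, see \cite[Chapter 7]{Teschl}. Segre classes were applied to maximum likelihood degrees of Gaussian models in \cite{AGKMS}. Their relation to volumes for monomial schemes was developed by Aluffi \cite{Aluffi1,Aluffi2}. The one volume we need is found by the reflection principle, in the form of the exchange of tails used in \cite{Lindstrom,GV}; such arguments also appear in \cite{CHM}.

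In Section~\ref{maps} we state the two general theorems on which we rely. Section~\ref{inverse} establishes the parametrization, and Section~\ref{base} determines its base scheme. In Section~\ref{proof} we compute the contributions of the three pieces and deduce Theorem~\ref{main}.

\section{Degrees of rational maps}\label{maps}

Throughout the paper
\[
Y=\PP^1\times\PP^{n-1}\times\PP^{n-1},\qquad N=\dim Y=2n-1.
\]
The homogeneous coordinates on the three factors are $(a:b)$, $(x_1:\dots:x_n)$ and $(y_1:\dots:y_n)$. The divisor class $H$ of a trilinear form satisfies
\begin{equation}\label{bezout}
H^N=\frac{N!}{(n-1)!\,(n-1)!}=\frac n2\binom{2n}{n}.
\end{equation}

\begin{Definition}
The contribution of a closed subscheme $T\subsetneq Y$ is the number
\[
e(T)=\int_T(1+H)^N\cap s(T,Y),
\]
where $s(T,Y)$ is the Segre class of $T$ in $Y$.
\end{Definition}

By the definition of Segre classes \cite[Section 4.2]{Fulton}, the contribution is additive on disjoint unions and invariant under automorphisms of $Y$ that preserve $H$. If $T$ is smooth, then $s(T,Y)$ is the inverse of the total Chern class of its normal bundle.

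Let $f:Y\dashrightarrow\PP^m$ be given by trilinear forms, and let $T$ be its base scheme, i.e.~the subscheme defined by these forms. We put $d(f)=\deg(f)\cdot\deg\overline{f(Y)}$ if $f$ is generically finite onto its image, and $d(f)=0$ otherwise. Equivalently, $d(f)$ is the number of common zeros of $N$ general linear combinations of the forms in any fixed dense open subset of $Y\setminus T$.

\begin{Theorem}[{\cite[Proposition 4.4]{Fulton}}]\label{fulton}
In this situation $d(f)=H^N-e(T)$.
\end{Theorem}

\begin{Theorem}[Kouchnirenko \cite{Kouchnirenko}, Bernstein \cite{Bernstein}]\label{kouchnirenko}
Let $\mathcal A\subset\ZZ^N$ be finite and non-empty. Then $N$ general Laurent polynomials with exponents in $\mathcal A$ have exactly $N!\vol(\conv\mathcal A)$ common zeros in $(\CC^*)^N$, where $\vol$ is the Euclidean volume.
\end{Theorem}

\section{Inverse matrices}\label{inverse}

In this section we parametrize $L(C_n)^{-1}$. Put
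\[
g_{ij}=a\,x_iy_j+b\,x_jy_i,\qquad w_{ij}=x_iy_j-x_jy_i,
\]
so that $g_{ij}-g_{ji}=(a-b)w_{ij}$. Let $\Sigma$ be the symmetric matrix with $\Sigma_{ij}=g_{ij}$ for $1\le i\le j\le n$, and let $\phi$ be the rational map on $Y$ given by $[\Sigma]$. The involution
\[
\tau:((a:b),x,y)\mapsto((b:a),y,x)
\]
fixes every $g_{ij}$, hence $\phi\circ\tau=\phi$.

\begin{Proposition}\label{cover}
The map $\phi$ is a dominant rational map $Y\dashrightarrow L(C_n)^{-1}$ of degree two.
\end{Proposition}

\begin{proof}
For $ab\neq0$ we extend $x$ and $y$ to sequences indexed by $\ZZ$ by the rules
\begin{equation}\label{floquet}
x_{i+n}=\frac ab\,x_i,\qquad y_{i+n}=\frac ba\,y_i.
\end{equation}
Then $g_{ij}$ and $w_{ij}$ are defined for all integers $i,j$, and they do not change when $n$ is added to both indices. Moreover $g_{j,i+n}=g_{ij}$. Reading the indices of matrices modulo $n$, we therefore have
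\begin{equation}\label{rows}
\Sigma_{ij}=g_{ij}\qquad\text{whenever } i\le j\le i+n.
\end{equation}
We work on the dense open set $U\subset Y$ where $ab(a^2-b^2)\neq 0$ and $w_{j,j+1}\neq0$ for all $j$. The involution $\tau$ acts on $U$ without fixed points.

For a sequence $z$ and $j\in\ZZ$ consider
\[
D_j(z)=\det\begin{pmatrix}x_{j-1}&x_j&x_{j+1}\\ y_{j-1}&y_j&y_{j+1}\\ z_{j-1}&z_j&z_{j+1}\end{pmatrix}
=w_{j,j+1}z_{j-1}-w_{j-1,j+1}z_j+w_{j-1,j}z_{j+1}.
\]
It vanishes on linear combinations of $x$ and $y$, in particular on each sequence $(g_{ik})_{k\in\ZZ}$. We apply $D_j$ to the $i$-th row of $\Sigma$. If $j-n<i<j$, the result is $0$ by \eqref{rows}. If $i=j$, the three entries involved are
\[
\Sigma_{j,j-1}=g_{j-1,j}=g_{j,j-1}+(a-b)w_{j-1,j},\qquad \Sigma_{jj}=g_{jj},\qquad \Sigma_{j,j+1}=g_{j,j+1},
\]
so the result is $c_j:=(a-b)w_{j-1,j}w_{j,j+1}\neq 0$. Let $K$ be the $n\times n$ matrix whose $j$-th column has the three coefficients of $D_j/c_j$ in the rows $j-1,j,j+1$, and zeros elsewhere. These rows are distinct since $n\ge3$. We have shown that $\Sigma K$ is the identity matrix. Thus $K$ is symmetric, $[K]\in L(C_n)$ and $[\Sigma]\in L(C_n)^{-1}$.

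The point $[\Sigma]$ determines $[K]$, and hence the space of sequences $z$ satisfying
\[
K_{j-1,j}z_{j-1}+K_{jj}z_j+K_{j+1,j}z_{j+1}=0\qquad\text{for all } j\in\ZZ.
\]
The outer coefficients are non-zero, so this space is two-dimensional, with basis $x,y$. By \eqref{floquet}, the shift by $n$ acts on it with eigenvectors $x,y$ and distinct eigenvalues $a/b$, $b/a$. So $[\Sigma]$ determines the point $((a:b),x,y)\in U$ up to the order of the two eigenlines, that is, up to $\tau$. Hence $\phi$ is exactly two-to-one on $U$. It is dominant because $L(C_n)^{-1}$ is irreducible of dimension $N$.
\end{proof}

\section{Geometry of the base scheme}\label{base}

The base scheme $B$ of $\phi$ is defined by the forms $g_{ij}$ with $1\le i\le j\le n$. Its scheme-theoretic intersections with the three disjoint divisors $a+b=0$, $b=0$ and $a=0$ are, respectively,
\[
\Delta=V(a+b,\ w_{ij}: i<j),\qquad Z=V(b,\ x_iy_j: i\le j),\qquad \tau(Z).
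\]

\begin{Lemma}\label{pieces}
As a scheme, $B$ is the disjoint union of $\Delta$, $Z$ and $\tau(Z)$.
\end{Lemma}

\begin{proof}
Let $R$ be the local ring of $B$ at a point. After choosing a standard affine chart, we regard the coordinates as elements of $R$. It suffices to show that one of $a+b$, $b$, $a$ is zero in $R$. Let $p$ and $q$ be the smallest indices for which $x_p$ and $y_q$ are units. Using $\tau$, we may assume $q\le p$. In $R$ we have
\[
g_{qq}=(a+b)x_qy_q=0,\qquad g_{qp}=a\,x_qy_p+b\,x_py_q=0.
\]
If $q=p$, the first equation gives $a+b=0$. If $q<p$, the second one shows that $b$ is a multiple of the non-unit $x_q$. Then $a$ must be a unit, and so is $a+b$. Now the first equation gives $x_q=0$, and therefore $b=0$.
\end{proof}

Theorem~\ref{fulton}, Proposition~\ref{cover} and Lemma~\ref{pieces}, together with $e(\tau(Z))=e(Z)$, give the following.

\begin{Corollary}\label{formula}
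We have $\ 2\deg L(C_n)^{-1}=H^N-e(\Delta)-2e(Z)$.
\end{Corollary}

\section{Proof of Theorem~\ref{main}}\label{proof}

It remains to compute the two contributions in Corollary~\ref{formula}.

\begin{Lemma}\label{diagonal}
We have $e(\Delta)=\sum_{j=0}^{n-1}\binom Nj=4^{n-1}$.
\end{Lemma}

\begin{proof}
The scheme $\Delta\cong\PP^{n-1}$ is the product of the point $(1:-1)$ and the diagonal of $\PP^{n-1}\times\PP^{n-1}$. If $h$ is its hyperplane class, then $H$ restricts to $2h$, and the normal bundle $\mathcal O\oplus T_{\PP^{n-1}}$ has total Chern class $(1+h)^n$. Hence $e(\Delta)$ is the coefficient of $h^{n-1}$ in
\[
\frac{(1+2h)^N}{(1+h)^n}=\frac{(h+(1+h))^N}{(1+h)^n}=\sum_{j=0}^N\binom Nj h^j(1+h)^{n-1-j}.
\]
This coefficient is $\sum_{j=0}^{n-1}\binom Nj$, which is half of $2^N$.
\end{proof}

Since $Z$ is defined by monomials, its contribution can be expressed as a volume. Let $P$ be the polytope of all $(t,u,v)\in\RR\times\RR^{n-1}\times\RR^{n-1}$ such that
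\[
0\le t\le1,\qquad t\le u_1\le\dots\le u_{n-1}\le 1+t,\qquad 0\le v_1\le\dots\le v_{n-1}\le 1,
\]
and let $Q\subset P$ be the part where $v_k\le u_k$ for all $k$.

\begin{Lemma}\label{monomial}
We have $e(Z)=N!\vol(P\setminus Q)$.
\end{Lemma}

\begin{proof}
Let $\mu$ be the rational map on $Y$ given by the monomials
\[
a\,x_iy_j\quad(i\le j)\qquad\text{and}\qquad b\,x_iy_j\quad(\text{all } i,j).
\]
The second group cuts out the divisor $b=0$, on which $a$ does not vanish. So the base scheme of $\mu$ is $Z$, and $e(Z)=H^N-d(\mu)$ by Theorem~\ref{fulton}. For fixed $t$, the slice of $P$ is a product of two simplices of volume $1/(n-1)!$, hence $H^N=N!\vol(P)$. We have to show that $d(\mu)=N!\vol(Q)$.

To a monomial $a^{1-t}b^tx^\alpha y^\beta$ we assign the point $(t,u,v)$ with
\[
u_k=t+\alpha_1+\dots+\alpha_k,\qquad v_k=\beta_1+\dots+\beta_k\qquad(1\le k\le n-1).
\]
Up to a unimodular change of coordinates, this is its exponent vector in the chart $a=x_n=y_n=1$. The trilinear monomials $a^{1-t}b^tx_iy_j$ correspond exactly to the lattice points of $P$. The inequalities $v_k\le u_k$ are automatic for $t=1$, and for $t=0$ they say that $i\le j$. Thus the monomials of $\mu$ correspond to the lattice points of $Q$.

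By Theorem~\ref{kouchnirenko}, it now suffices to check that $Q$ is the convex hull of its lattice points, which follows by a standard rounding argument. Each inequality defining $Q$ bounds a coordinate, or a difference of two coordinates, by an integer. So for $z\in Q$ and $0\le\theta<1$, the lattice point with coordinates $\lfloor z_i+\theta\rfloor$ lies in $Q$. The average of these points over $\theta$ is $z$.
\end{proof}

\begin{Lemma}\label{reflection}
We have $N!\vol(P\setminus Q)=\sum_{j=0}^{n-2}\binom Nj=4^{n-1}-\frac12\binom{2n}{n}$.
\end{Lemma}

\begin{proof}
We ignore points with two equal coordinates, as they form a set of volume zero. Let $P'$ be the set of all $(t,u',v')\in\RR\times\RR^{n}\times\RR^{n-2}$ such that
\[
0\le t\le u'_1\le\dots\le u'_n\le1,\qquad 0\le v'_1\le\dots\le v'_{n-2}\le 1+t.
\]
Given $(t,u,v)\in P\setminus Q$, take the smallest $k$ with $u_k<v_k$ and exchange the tails:
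\[
u'=(u_1,\dots,u_k,v_k,\dots,v_{n-1}),\qquad v'=(v_1,\dots,v_{k-1},u_{k+1},\dots,u_{n-1}).
\]
Both sequences increase, since $u_k<v_k$ and $v_i<u_i$ for $i<k$. Hence $(t,u',v')\in P'$. Conversely, given a point of $P'$, take the smallest $k\le n-2$ with $u'_k<v'_k$, or $k=n-1$ if there is none, and put
\[
u=(u'_1,\dots,u'_k,v'_k,\dots,v'_{n-2}),\qquad v=(v'_1,\dots,v'_{k-1},u'_{k+1},\dots,u'_n).
\]
These sequences increase for the same reason, and $u_k=u'_k<u'_{k+1}=v_k$. Hence $(t,u,v)\in P\setminus Q$. Both constructions preserve the index $k$, so they are mutually inverse. For fixed $k$ they only permute coordinates, and therefore $\vol(P\setminus Q)=\vol(P')$.

Passing to
\[
(v'_1,\dots,v'_{n-2},\ 1+t,\ 1+u'_1,\dots,1+u'_n)
\]
identifies $P'$ with the set of increasing sequences of $N$ numbers in $[0,2]$ that have at most $n-2$ terms smaller than $1$. The sequences with exactly $j$ such terms form a product of two simplices, of volume $1/(j!\,(N-j)!)$. Summing over $j\le n-2$ gives the first equality. The second follows from $\sum_{j=0}^{n-1}\binom Nj=4^{n-1}$ and $\binom{N}{n-1}=\frac12\binom{2n}{n}$.
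\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We substitute \eqref{bezout} and Lemmas~\ref{diagonal}, \ref{monomial} and \ref{reflection} into Corollary~\ref{formula}:
\[
2\deg L(C_n)^{-1}=\frac n2\binom{2n}{n}-4^{n-1}-2\left(4^{n-1}-\frac12\binom{2n}{n}\right)=\frac{n+2}{2}\binom{2n}{n}-3\cdot4^{n-1}.
\]
Dividing by two gives the stated formula.
\end{proof}

\begin{Example}
For $n=3,4,5$ the right-hand side of Corollary~\ref{formula} equals
\[
30-16-2\cdot 6=2,\qquad 140-64-2\cdot 29=18,\qquad 630-256-2\cdot130=114.
\]
The resulting degrees $1$, $9$, $57$ agree with the table in \cite[Section 4.2]{SU}.
\end{Example}

\end{document}
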